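\documentclass[12pt]{amsart}
\usepackage[a4paper, hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Nc}{\mathcal{N}^{\mathrm{c}}_\rho}
\newcommand{\Ncp}{\mathcal{N}^{\mathrm{c},+}_\rho}
\newcommand{\Ncm}{\mathcal{N}^{\mathrm{c},-}_\rho}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}.}

\title[Large deviations for the critical points of the GEF]{Large deviations and saturation for the critical points of the Gaussian Entire Function}
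\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the tails of the number of critical points of each index of the Gaussian entire function in a large disk of radius $\rho$. Every density strictly between one and five critical points per zero occurs with probability exponentially small in $\rho^2$, and obeys a large deviation principle. Outside the closed range the exponent has order $\rho^4$. We also obtain exact moderate deviations and the sharp order of overcrowding. The upper threshold comes from a local version of Fatou's theorem on attracting fixed points. As an application, the Gaussian spectrogram of any signal in white noise has asymptotically at most two local maxima per Nyquist cell, with overwhelming probability.
\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Results}
Let $\xi_0,\xi_1,\ldots$ be independent standard complex normal variables, and consider the \emph{Gaussian entire function} (GEF) and its \emph{covariant derivative},
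\begin{equation}\label{eq_gef}
G(z)=\sum_{k=0}^\infty \frac{\xi_k}{\sqrt{k!}}z^k, \qquad F(z)=\bar z\,G(z)-G'(z).
\end{equation}
Following \cite{dsz}, a \emph{critical point} of $G$ is a zero of $F$. Its \emph{index} is the sign of the Jacobian $\jac F=|\partial F|^2-|\bar\partial F|^2$. We count critical points in the disk $B_\rho=\{|z|<\rho\}$:
\[
\mathcal{N}^{\mathrm{c},\pm}_\rho=\#\{z\in B_\rho: F(z)=0,\ \pm\jac F(z)>0\},\qquad \Nc=\Ncp+\Ncm .
\]
On average, $B_\rho$ contains $\rho^2$ zeros of $G$, and \cite{dsz,hkr,abreu}
\[
\E\Ncm=\tfrac13\rho^2,\qquad \E\Ncp=\tfrac43\rho^2,\qquad \E\Nc=\tfrac53\rho^2 .
\]
Second moments are also understood. Haimi, Odelius and Romero \cite{hor} found the orders of repulsion between all these kinds of points as $\rho\to0$. Feldheim, Haimi, Koliander and Romero \cite{fhkr} showed that the three variances have order $\rho^2$ as $\rho\to\infty$. So critical points of equal index repel strongly at short range, and yet their number fluctuates like that of a Poisson process.

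We ask how far the Poisson-like behavior extends, and whether repulsion eventually limits how densely critical points can be packed. The answer is the same for the three statistics after an affine change. Let $X_\rho$ be any one of
\begin{equation}\label{eq_X}
\Ncm,\qquad \Ncp-\rho^2,\qquad \tfrac12\big(\Nc-\rho^2\big),
\end{equation}
so that $\E X_\rho=\rho^2/3$.

\begin{theorem}\label{th_main}
There exist $\sigma>0$ and a convex, lower semicontinuous function $I:\mathbb{R}\to[0,\infty]$, common to the three choices in \eqref{eq_X}, such that the following hold.
\begin{itemize}
\item[(i)] \emph{(Moderate deviations)}: As $\rho\to\infty$, $\var X_\rho\sim\sigma^2\rho^2$. If $t/\rho\to\infty$ and $t/\rho^2\to0$, then
\[
-\log\Prob\big[\pm(X_\rho-\rho^2/3)\geq t\big]\sim\frac{t^2}{2\sigma^2\rho^2}.
\]
\item[(ii)] \emph{(Large deviations)}: $X_\rho/\rho^2$ satisfies the large deviation principle with speed $\rho^2$ and rate function $I$. This function vanishes only at $1/3$, is finite on $(0,2]$, and is infinite outside $[0,2]$. In particular,
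\begin{align*}
-\log\Prob[X_\rho\leq x\rho^2]&\sim I(x)\rho^2, \qquad 0<x<1/3,\\
-\log\Prob[X_\rho\geq x\rho^2]&\sim I(x)\rho^2, \qquad 1/3<x<2.
\end{align*}
\item[(iii)] \emph{(Overcrowding)}: For every $\eps>0$ there is $n_0$ such that, with constants depending only on $\eps$,
\[
-\log\Prob[X_\rho\geq n]\asymp n^2\log\frac{n}{\rho^2},\qquad \rho\geq2,\quad n\geq\max\{(2+\eps)\rho^2,n_0\}.
\]
In particular, $-\log\Prob[X_\rho\geq x\rho^2]\asymp\rho^4$ for each $x>2$ and all large $\rho$.
\end{itemize}
\end{theorem}
(We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, $A\asymp B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$.)

The critical points therefore \emph{saturate} at $2\rho^2$ points of negative index, $3\rho^2$ points of positive index, and $5\rho^2$ points in total. The transition is abrupt: the rate $I(x)$ stays bounded as $x\uparrow2$, and beyond $2$ the speed changes from $\rho^2$ to $\rho^4$. For the zeros of $G$ there is no such intermediate range, since every density other than the mean has speed $\rho^4$ \cite{st}.

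At the lower end of the range the two indices behave differently.

\begin{theorem}\label{th_hole}
Let $0\leq x<1$. For all large $\rho$,
\begin{equation}\label{eq_under}
-\log\Prob[\Ncp\leq x\rho^2]\asymp\rho^4,\qquad -\log\Prob[\Nc\leq x\rho^2]\asymp\rho^4,
\end{equation}
with constants depending on $x$, whereas
\begin{equation}\label{eq_hole}
\rho^2\lesssim-\log\Prob[\Ncm=0]\lesssim\rho^2\log\rho .
\end{equation}
\end{theorem}
We do not know whether the logarithm in \eqref{eq_hole} is needed, or whether $I(0)$ is finite.

\subsection{Weighted amplitude and fixed points}\label{sec_amp}
Set
\[
S(z)=e^{-|z|^2/2}|G(z)|,\qquad \psi=G'/G,\qquad f=\overline{\psi}.
\]
Away from the zeros of $G$, the gradient of $\log S$ is $f(z)-z$, and its Hessian has eigenvalues $-1\pm|\psi'(z)|$. At a fixed point of $f$ we have $F=0$ and $\jac F=|G|^2(|\psi'|^2-1)$. Hence, almost surely,
\begin{align*}
\Ncm&=\#\mbox{local maxima of $S$ in }B_\rho=\#\mbox{attracting fixed points of $f$ in }B_\rho,\\
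\Ncp&=\#\mbox{saddle points of $S$ in }B_\rho=\#\mbox{repelling fixed points of $f$ in }B_\rho .
\end{align*}

This suggests where the threshold comes from. If $G$ were a polynomial of degree $N\geq2$, Fatou's theorem would assign to each attracting fixed point one of the at most $2N-2$ branch points of $\psi$. That is how Khavinson and Neumann \cite{kn} bounded by $5N-5$ the number of images produced by a gravitational lens with $N$ point masses. At the other extreme, the Weierstrass $\sigma$-function of the hexagonal lattice has two local maxima per zero.

The difficulty is that Fatou's count fails on a disk. For instance, the weighted amplitude of $z+\delta z^{N+1}$ has $N$ local maxima near the unit circle for all small $\delta>0$, although this polynomial is as close to $z$ as we like on any given disk. We show that every substantial failure has a specific form: the map $f$ is then exponentially close to a constant or to an involution along a long curve (Proposition \ref{prop_fatou}). For the GEF, such a curve imposes so many nearly exact conditions that it has the probability stated in Theorem \ref{th_main}(iii).

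\subsection{Peaks of noisy spectrograms}
The Gaussian \emph{spectrogram} of a tempered distribution $u$ is $|Vu|^2$, where
\[
Vu(x,\xi)=\big(\tfrac2\pi\big)^{1/4}\int_{\mathbb R}u(t)e^{-(t-x)^2}e^{-2it\xi}\,dt .
\]
In this normalization a Nyquist cell has area $\pi$, so that $B_\rho$ has the area of $\rho^2$ cells. The spectrogram of complex white noise is distributed as $S^2$ \cite{bfc}, and $f(z)-z$ is a multiple of the vector field used in spectrogram reassignment \cite{cdaf}. Theorem \ref{th_main} thus gives the false alarm exponents of tests that count spectrogram peaks. The saturation bound holds even in the presence of a signal.

\begin{theorem}\label{th_signal}
Let $u\in\mathcal{S}'(\mathbb{R})$, let $\mathcal N$ be standard complex white noise, and let $\eps>0$. There is $c>0$, depending only on $\eps$, such that for all large $\rho$
\[
\Prob\big[\,|V(u+\mathcal N)|^2\mbox{ has at least $(2+\eps)\rho^2$ local maxima in }B_\rho\big]\leq e^{-c\rho^4}.
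\]
On the other hand, there is a signal $u$ for which the expected number of these maxima exceeds $(2-\eps)\rho^2$ for all large $\rho$.
\end{theorem}

\subsection{Related literature}
For the zeros of the GEF, deviations were studied by Sodin and Tsirelson \cite{st}, Krishnapur \cite{krish}, Nazarov, Sodin and Volberg \cite{nsv}, and Ghosh and Nishry \cite{gn}. These works rest on the analyticity of $G$. Abreu \cite{abreu} pointed out that the lack of a Jensen formula for $F$ obstructs their extension to critical points, and in particular to the hole probability of local maxima. For the statistics \eqref{eq_X}, the closest results that we know are the second order estimates in \cite{hkr,fhkr,hor}. For critical points of real Gaussian fields, finiteness of moments and cumulant asymptotics are proved in \cite{gs,agls}. Hegde \cite{hegde} recently found their hole probabilities up to logarithmic factors in the exponent.

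Zeros of stationary Gaussian processes on the line offer an analogy. They concentrate exponentially under suitable hypotheses \cite{bdfz}, and Feldheim, Feldheim and Priya \cite{ffp} discovered a change of speed at densities determined by the edges of the spectrum. In our setting the threshold has a dynamical origin.

The use of Fatou's theorem to count zeros of harmonic maps is due to Khavinson and \'Swi\k{a}tek \cite{ks}, and was extended to rational functions in \cite{kn}. Rhie \cite{rhie} constructed extremal examples. The same number five bounds the critical points of the Green function of a flat torus, as shown by Lin and Wang \cite{lw} and reproved dynamically by Bergweiler and Eremenko \cite{be}. Our local version combines the classical proof of Fatou's theorem \cite[Section 8]{milnor} with a length-area estimate.

We borrow three further ideas. The separation of stable and unstable cells comes from Nazarov and Sodin \cite{ns}, and the approximate independence of distant parts of the GEF from \cite{nsv}. Our lower bounds combine a Cameron--Martin shift with the Gaussian correlation inequality, as is also done in \cite{hegde}.

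\subsection{Organization}
Section \ref{sec_prelim} collects basic estimates. Section \ref{sec_fatou} is deterministic and contains the local version of Fatou's theorem. Upper and lower bounds on probabilities are proved in Sections \ref{sec_upper} and \ref{sec_lower}. In Section \ref{sec_indep} we approximate $X_\rho$ by sums of independent variables, and in Section \ref{sec_proof} we deduce the three theorems. Two auxiliary lemmas are proved in the Appendix (Section \ref{sec_app}).

\section{Preliminaries}\label{sec_prelim}
We write $dA$ for area measure, $\D=B_1$, and $c,C$ for positive constants that may change between occurrences. The \emph{$p$-jet} of $G$ at $z$ is $(G(z),\ldots,G^{(p)}(z))$. If $Z$ is complex normal with arbitrary mean and standard deviation $s$, then its density is at most $1/(\pi s^2)$, and
\begin{equation}\label{eq_neg}
\E|Z|^{-1}\leq 2/s .
\end{equation}

The Cameron--Martin space of $G$ is the Fock space, with norm $\|u\|^2=\frac1\pi\int|u|^2e^{-|z|^2}dA$. In particular $\|z^k\|^2=k!$. The \emph{Bargmann--Fock shifts} $u(z)\mapsto e^{z\bar\zeta-|\zeta|^2/2}u(z-\zeta)$ are unitary, preserve the law of $G$, and translate $S$. By stationarity and the Borell--TIS inequality,
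\begin{equation}\label{eq_sup}
\Prob\big[\sup\nolimits_{B_R}S>\lambda\big]\leq CR^2e^{-c\lambda^2},\qquad R\geq1,\ \lambda>0 .
\end{equation}
For entire $u$, Cauchy's estimate on a circle of radius $1/(1+|z|)$ gives
\begin{equation}\label{eq_cauchy}
e^{-|z|^2/2}|u^{(k)}(z)|\leq C_k(1+|z|)^k\sup_{|w-z|\leq1}e^{-|w|^2/2}|u(w)| .
\end{equation}

Almost surely, $F$ has no zero on a given circle and no zero with $\jac F=0$. This remains true if a deterministic entire function is added to $G$; see \cite[Propositions 6.5 and 6.11]{aw}.

We let $\nu(\Phi,r)$ be the number of zeros of $\Phi$ in $\overline{B_r}$, with multiplicity, and introduce the entire functions
\[
H_r=r^2G-zG',\qquad W=GG''-(G')^2=G^2\psi' .
\]
The difference $\Ncp-\Ncm$ is the winding number of $F$ along $\partial B_\rho$, and $zF=H_\rho$ on that circle. Therefore, almost surely,
\begin{equation}\label{eq_charge}
\Ncp-\Ncm=\nu(H_\rho,\rho)-1 .
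\end{equation}

The next lemma is our only source of anti-concentration.

\begin{lemma}\label{lem_var}
Let $R\geq1$, $p\in\{0,1,2\}$, $z\in\overline{B_R}$ and $a_1,\ldots,a_q\in\overline{B_R}\setminus\{z\}$, with $q\leq R^2$. Condition on the $2$-jets of $G$ at $a_1,\ldots,a_q$ and on $G^{(k)}(z)$, $k<p$, or on any part of these data. Then $e^{-|z|^2/2}G^{(p)}(z)$ has conditional standard deviation at least
\[
\frac1{(5R)^{2}}\prod_{j=1}^q\Big(\frac{|z-a_j|}{5R}\Big)^3 .
\]
\end{lemma}
\begin{proof}
Let $L_0u=e^{-|z|^2/2}u^{(p)}(z)$. The standard deviation in question is the norm, as a functional on the Fock space, of $L_0-L$, where $L$ is a linear combination of the functionals on which we condition. The function
\[
u(\zeta)=e^{\zeta\bar z-|z|^2/2}\,\frac{(\zeta-z)^p}{p!}\prod_{j=1}^q\Big(\frac{\zeta-a_j}{z-a_j}\Big)^3
\]
satisfies $L_0u=1$ and $Lu=0$. So that norm is at least $1/\|u\|$.

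Up to the factor $p!\prod_j(z-a_j)^3$, the function $u$ is a Bargmann--Fock shift of a monic polynomial of degree $N=3q+p\leq5R^2$ with roots in $\overline{B_{2R}}$. The norm of such a polynomial is at most
\[
\sum_{k=0}^N\binom Nk(2R)^{N-k}\sqrt{k!}\leq(2R+\sqrt N)^N\leq(5R)^N .\qedhere
\]
\end{proof}

\section{A local version of Fatou's theorem}\label{sec_fatou}
In this section $\psi$ is any non-constant meromorphic function on $\C$, and $f=\overline\psi$. A fixed point $a$ of $f$ is \emph{attracting} if $|\psi'(a)|<1$. Its \emph{basin} is the set of points whose orbit converges to $a$. We define the \emph{defect}
\[
\dd(z)=\min\Big\{|\psi'(z)|,\ \Big|\psi'(z)-1\big/\,\overline{\psi'(f(z))}\Big|\Big\},
\]
dropping the second entry where it is undefined. Since $(f\circ f)'(z)=\psi'(z)\overline{\psi'(f(z))}$, the defect vanishes for constants and for involutions.

\begin{prop}\label{prop_fatou}
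Let $0<\rho<r$ and $K\geq2$. Suppose that $f$ has at least $\nu(\psi',r)+K$ attracting fixed points in $B_\rho$. Set
\[
\gamma=\log(r/\rho),\qquad T=K\gamma/400,\qquad \ell=\rho\gamma/5 ,
\]
assume that $T\geq1$, and let $1\leq m<\ell T^2$ be an integer. Then there are numbers $T_1,\ldots,T_m\geq T$ and disks $\Delta_i\subset B_r$ of radii $T_i^{-3}/8$ with the following properties.
\begin{itemize}
\item[(a)] If $z\in\Delta_i$ and $z'\in\Delta_k$, then $\big||z|-|z'|\big|\geq|i-k|\,\ell/(4m)$.
\item[(b)] On $\Delta_i$ we have $|\psi|<r$ and $\dd\leq CrT_i^3e^{-T_i}$, where $C$ is absolute.
\end{itemize}
\end{prop}
\begin{proof}
\step{1} We attach disjoint domains to the fixed points. Distinct basins are disjoint. So there are at least $K$ attracting fixed points $a\in B_\rho$ whose basins contain no zero of $\psi'$ in $\overline{B_r}$. Fix one, and let $\lambda=|\psi'(a)|\in(0,1)$.

In a Koenigs coordinate for $f\circ f$, the map $f$ is anti-holomorphic and commutes with $\zeta\mapsto\lambda^2\zeta$. It is therefore a multiple of $\bar\zeta$. After a rotation, we obtain a conformal germ $\Psi$ with $\Psi(0)=a$ and
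\begin{equation}\label{eq_lin}
f(\Psi(\zeta))=\Psi(\lambda\bar\zeta).
\end{equation}
Consider the largest disk centered at $0$ to which $\Psi$ extends holomorphically with values in $B_r$. It is bounded by Liouville's theorem, and we rescale it to be $\D$. The identity \eqref{eq_lin} persists on $\D$. Hence $\Omega=\Psi(\D)$ lies in the basin of $a$, and $|\psi|<r$ on $\Omega$. Iterating \eqref{eq_lin} shows that $\Psi$ is injective, because it is so near $0$.

We claim that $\overline\Omega$ meets $\partial B_r$. Suppose not. Let $|\zeta_0|=1$, and let $z_0$ be a limit point of $\Psi(\zeta)$ as $\zeta\to\zeta_0$. Then $f(z_0)=\Psi(\lambda\bar\zeta_0)$, so $z_0$ is in the basin of $a$ and $\psi'(z_0)\neq0$. Let $\chi$ be the local inverse of $f$ that maps $f(z_0)$ to $z_0$. The function $\chi(\Psi(\lambda\bar\zeta))$ is holomorphic on a small disk $U$ around $\zeta_0$. It agrees with $\Psi$ on the non-empty open subset of $U\cap\D$ where $\Psi$ is close to $z_0$, and hence on all of $U\cap\D$. Thus $\Psi$ extends to a neighborhood of $\overline\D$, with values in $B_r$. This contradicts maximality.

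We have found at least $K$ disjoint domains $\Omega$, each of which meets every circle $|z|=e^v$ with $\log\rho<v<\log r$.

\step{2} We estimate the defect on such a domain. For $\zeta\in\D$, define $\tau$, $\tau_*$ and $d$ by
\[
e^{-\tau}=1-|\zeta|,\qquad e^{-\tau_*}=1-\lambda,\qquad d=(1-|\zeta|)\,|\Psi'(\zeta)| .
\]
We show that $z=\Psi(\zeta)$ satisfies
\begin{equation}\label{eq_defect}
\dd(z)\leq C\,\frac rd\,e^{-|\tau-\tau_*|}.
\end{equation}
By \eqref{eq_lin} and Cauchy's estimate,
\[
|\psi'(z)|\,|\Psi'(\zeta)|=\lambda|\Psi'(\lambda\bar\zeta)|\leq\frac r{1-\lambda|\zeta|}\leq re^{\min\{\tau,\tau_*\}} .
\]
Hence $|\psi'(z)|\leq(r/d)\min\{1,e^{\tau_*-\tau}\}$, which proves \eqref{eq_defect} when $\tau\geq\tau_*-1$.

If $\tau<\tau_*-1$, then $\lambda>1/2$. Differentiating $f(f(\Psi(\zeta)))=\Psi(\lambda^2\zeta)$ and using Koebe's inequality $|\Psi''/\Psi'|\leq6/(1-|\zeta|)$ \cite[Chapter 1]{pom}, we get
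\[
\psi'(z)\overline{\psi'(f(z))}=\frac{\lambda^2\Psi'(\lambda^2\zeta)}{\Psi'(\zeta)}=e^\beta,\qquad |\beta|\leq2\log\frac1\lambda+6(1-\lambda^2)e^\tau\leq16e^{\tau-\tau_*}.
\]
So $\dd(z)\leq|\psi'(z)|\,|1-e^{-\beta}|\leq C(r/d)e^{\tau-\tau_*}$, as claimed.

\step{3} We select a thin domain. Let $\omega(v)$ be the angular measure of $\Omega\cap\{|z|=e^v\}$. Since the domains are disjoint, one of them satisfies
\[
\int_{\log\rho}^{\log r}\omega(v)\,dv\leq\frac{2\pi\gamma}K .
\]
We fix that domain. By Koebe's one-quarter theorem, it contains the disk of radius $d/4$ around $z=\Psi(\zeta)$. If $\rho<|z|<r$, it does not contain the whole circle through $z$ centered at $0$, because that circle meets another of the domains. It follows that $d\leq2|z|\,\omega(\log|z|)$.

Let $u_k=\rho e^{k\gamma/5}$ for $0\leq k\leq4$. By Step 1 there is $\alpha$ such that the curve
\[
z(\tau)=\Psi\big((1-e^{-\tau})e^{i\alpha}\big),\qquad\tau\geq0,
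\]
reaches $\{|z|=u_4\}$. Its speed is $d=d(\tau)$. Let $\tau_k$ be the first time when $|z(\tau)|=u_k$. Inside the annulus, $v=\log|z(\tau)|$ moves with speed at most $2\omega(v)$. By the Cauchy--Schwarz inequality,
\[
\tau_{k+1}-\tau_k\geq\int_{\log u_k}^{\log u_{k+1}}\frac{dv}{2\omega(v)}\geq\frac{(\gamma/5)^2K}{4\pi\gamma}\geq T .
\]
Take $k=0$ if $\tau_*\geq\tau_2$, and $k=3$ otherwise. In both cases $|\tau-\tau_*|\geq T$ on $[\tau_k,\tau_{k+1}]$.

\step{4} We choose the disks. On $[\tau_k,\tau_{k+1}]$, the function $|z(\tau)|$ takes all values in $[u_k,u_k+\ell]$. The values taken at times with $d(\tau)<|\tau-\tau_*|^{-3}$ form a set of measure at most
\[
\int_T^\infty t^{-3}dt=\frac1{2T^2}<\frac\ell{2m}.
\]
Hence, for $1\leq i\leq m$, there is a time $t_i\in[\tau_k,\tau_{k+1}]$ such that, with $T_i=|t_i-\tau_*|$,
\[
d(t_i)\geq T_i^{-3},\qquad (2i-2)\frac\ell{2m}\leq|z(t_i)|-u_k\leq(2i-1)\frac\ell{2m}.
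\]
Let $\Delta_i$ have center $z(t_i)=\Psi(\zeta_i)$ and radius $T_i^{-3}/8$. This radius is less than $\ell/(8m)$, which gives (a).

By Koebe's theorems, $\Delta_i$ lies in the image of $\{|\zeta-\zeta_i|<(1-|\zeta_i|)/2\}$, and on that disk $d\asymp d(t_i)$ and $|\tau-t_i|\leq\log2$. Thus (b) follows from \eqref{eq_defect}.
\end{proof}

\section{Upper bounds}\label{sec_upper}
With Theorem \ref{th_signal} in mind, in Lemma \ref{lem_zeros} and Proposition \ref{prop_upper} we allow $G$ to be the sum of the GEF and a deterministic entire function $G_1$ such that $e^{-|z|^2/2}|G_1(z)|$ has polynomial growth. This does not affect Lemma \ref{lem_var}, and only the meaning of ``large'' will depend on $G_1$. By \eqref{eq_sup}, for large $n$,
\begin{equation}\label{eq_good}
\mathcal E_n=\big\{S\leq e^{\sqrt n}\mbox{ on }B_{2\sqrt n}\big\}\qquad\mbox{satisfies}\qquad\Prob[\mathcal E_n^c]\leq e^{-n^3}.
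\end{equation}

\subsection{Zeros of the auxiliary functions}
The first estimate is in the spirit of \cite{st,krish}.

\begin{lemma}\label{lem_zeros}
Let $r\geq1$, $\eps>0$, and let $(\Phi,\kappa)$ be $(H_r,1)$ or $(W,2)$. For all large $n\geq(1+\eps)\kappa r^2$,
\begin{equation}\label{eq_many}
\Prob[\nu(\Phi,r)\geq n]\leq\exp\big(-c_\eps n^2\log(5\sqrt n/r)\big).
\end{equation}
Moreover, for $0<x<1$ and all large $r$,
\begin{equation}\label{eq_few}
\Prob[\nu(H_r,r)\leq xr^2]\leq e^{-c_xr^4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n\geq r^2$ and $\Lambda=\log(5\sqrt n/r)\geq1$. Let $J(t)$ be the mean of $\log|\widehat\Phi|$ on $\partial B_t$, where $\widehat\Phi=e^{-\kappa|z|^2/2}\Phi$. On $\mathcal E_n$, \eqref{eq_cauchy} gives $J(t)\leq3\sqrt n$ for $t\leq\sqrt n$.

\step{1} We show that, for $0<\delta<1$ and large $n$,
\begin{equation}\label{eq_J}
\Prob[J(r)\leq-\delta n\Lambda]\leq e^{-c_\delta n^2\Lambda}.
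\end{equation}
Let $m=\lfloor\delta n/20\rfloor$, and let $z_1,\ldots,z_m$ be equally spaced on $\partial B_r$, so that $\prod_{k\neq i}|z_i-z_k|=mr^{m-1}$. Reveal the values $G(z_i)$ one at a time, then the $G'(z_i)$, and then the $G''(z_i)$. By Lemma \ref{lem_var} with $R=\sqrt n$, each of these, multiplied by $e^{-r^2/2}$, has conditional standard deviation at least $e^{-4m\Lambda}$. We apply \eqref{eq_neg} repeatedly, using
\[
H_r=-z\,(G'-r^2G/z),\qquad W=G\cdot\big(G''-(G')^2/G\big),
\]
and find that $\E\prod_i|\widehat\Phi(z_i)|^{-1}\leq e^{10m^2\Lambda}$. Averaging over rotations of the points, and using the convexity of the exponential, we get $\E e^{-mJ(r)}\leq e^{10m^2\Lambda}$. Markov's inequality gives \eqref{eq_J}.

\step{2} Suppose that $\nu(\Phi,r)\geq n$, and put $y=n/(\kappa r^2)\geq1+\eps$. By Jensen's formula,
\[
J\big(\sqrt{n/\kappa}\big)-J(r)\geq\frac n2\Big(\log y-1+\frac1y\Big)\geq c_\eps n\Lambda .
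\]
So \eqref{eq_many} follows from \eqref{eq_good} and \eqref{eq_J}. Similarly, if $\nu(H_r,r)\leq xr^2$, then
\[
J(r)-J(\sqrt x\,r)\leq\frac{r^2}2\Big(x\log\frac1x-1+x\Big)=-c_xr^2,
\]
and \eqref{eq_few} follows by taking $n=r^2$.
\end{proof}

\subsection{Critical points with negative index}
\begin{prop}\label{prop_upper}
Let $\rho\geq1$ and $\eps>0$. For all large $n\geq(2+\eps)\rho^2$,
\[
\Prob[\Ncm\geq n]\leq\exp\big(-c_\eps n^2\log(n/\rho^2)\big).
\]
\end{prop}
\begin{proof}
Constants may depend on $\eps$. Set
\[
R=\sqrt n,\qquad\gamma=\frac14\log\frac n{2\rho^2},\qquad r=\rho e^\gamma,\qquad K=\frac{n-2r^2}2 .
\]
Then $\gamma\asymp\log(n/\rho^2)\gtrsim1$, $2r^2=ne^{-2\gamma}$, and $K\asymp n$. In the notation of Proposition \ref{prop_fatou}, we have $T\geq c_1n\gamma$ and $\ell\gtrsim\rho$. We let $m=\lfloor\theta n\rfloor$, where $\theta\in(0,1/2)$ will be chosen below. Then $m<\ell T^2$ for large $n$.

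Since $n-K=r^2(1+e^{2\gamma})$, Lemma \ref{lem_zeros} gives $\Prob[\nu(W,r)\geq n-K]\leq e^{-cn^2\gamma}$. It remains to bound the probability of
\[
\mathcal A=\{\Ncm\geq n\}\cap\{\nu(W,r)<n-K\}\cap\mathcal E_n .
\]
We do so with the random variable
\[
Y=\int_{B_r^m}\prod_{i=1}^m\frac{V_i\cdot\mathrm 1_{|f(z_i)|<r}}{S(z_i)\,\dd(z_i)}\,dA(z_1)\cdots dA(z_m),
\]
where
\[
V_i=\prod_{k\neq i}\Big(\frac{|z_i-z_k|}{5R}\Big)^3\ \prod_{k=1}^m\Big(\frac{|z_i-f(z_k)|}{5R}\Big)^3 .
\]

\step{1} We show that
\begin{equation}\label{eq_EY}
\E Y\leq(100\pi n^2)^m .
\end{equation}
Fix distinct $z_1,\ldots,z_m\in B_r$ and condition on the $1$-jets of $G$ at these points. This determines $w_k=f(z_k)$ and all $V_i$. Almost surely no $w_k$ equals any $z_i$, and we may assume that all $w_k$ lie in $B_r$. The conditioned function is Gaussian, with a covariance that does not depend on the observed values. We condition it further on its $2$-jets at the now fixed points $w_k$. This determines $b_i=1/\overline{\psi'(w_i)}$.

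Since $\psi'=G''/G-\psi^2$,
\[
\frac1{S(z_i)\,\dd(z_i)}\leq\sum_{b\in\{0,b_i\}}\frac{e^{|z_i|^2/2}}{\big|G''(z_i)-G(z_i)(\psi(z_i)^2+b)\big|}.
\]
Only $G''(z_i)$ is still random on the right. We reveal these $m$ variables one at a time. By Lemma \ref{lem_var}, the conditional standard deviation of $e^{-|z_i|^2/2}G''(z_i)$ is at least $V_i/(25n)$. By \eqref{eq_neg}, the $i$-th factor of the integrand has conditional expectation at most $100n$. Integrating over $B_r^m$ gives \eqref{eq_EY}.

\step{2} Now fix a realization in $\mathcal A$. As $\nu(\psi',r)\leq\nu(W,r)$, Proposition \ref{prop_fatou} provides disks $\Delta_i$ and numbers $T_i$. Let $\Theta=\sum_iT_i\geq mT$. All the radii are at least $\delta=\Theta^{-3}/8$. Write $\langle\cdot\rangle$ for the average over $(z_1,\ldots,z_m)\in\Delta_1\times\cdots\times\Delta_m$. We show that
\begin{equation}\label{eq_V}
\sum_{i=1}^m\langle\log V_i\rangle\geq-C_1m^2\gamma-Cm\log\Theta ,
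\end{equation}
with constants independent of $\theta$.

Fix $w\in B_r$, and let $i_0$ minimize the distance from $|w|$ to $\{|z|:z\in\Delta_i\}$. By property (a), $|z_i-w|\geq|i-i_0|\ell/(8m)$ for $i\neq i_0$. Also,
\[
\prod_{i\neq i_0}|i-i_0|\geq\frac{(m-1)!}{2^{m-1}}\geq\Big(\frac m{2e}\Big)^{m-1},\qquad \langle\log|z_{i_0}-w|\rangle\geq\log\delta-\tfrac12 .
\]
Since $R/\ell\lesssim e^{2\gamma}$ and $R\leq\Theta$, we obtain
\[
\sum_{i=1}^m\Big\langle\log\frac{|z_i-w|}{5R}\Big\rangle\geq-Cm\gamma-C\log\Theta .
\]
All the terms are negative, so the bound also holds for the sum over $i\neq k$. We apply it for fixed $z_k$, with $w=z_k$ and with $w=f(z_k)$, and then average over $z_k$.

This controls all the factors of $\prod_iV_i$ except those containing $|z_k-f(z_k)|$. Let $a$ be the center of $\Delta_k$. On a circle $|z-a|=t$ inside $\Delta_k$,
\[
|z-f(z)|=|\psi(z)-\bar z|=t^{-1}\big|(z-a)(\psi(z)-\bar a)-t^2\big| .
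\]
By subharmonicity, the mean of $\log|z-f(z)|$ on this circle is at least $\log t$. Hence $\langle\log|z_k-f(z_k)|\rangle\geq\log\delta-\frac12$, and \eqref{eq_V} follows.

\step{3} We restrict the integral defining $Y$ to $\Delta_1\times\cdots\times\Delta_m$ and apply Jensen's inequality. By property (b) and the definition of $\mathcal E_n$, we have $\log(S\dd)\leq\sqrt n+C\log\Theta-T_i$ on $\Delta_i$. Together with \eqref{eq_V}, this gives
\[
\log Y\geq\Theta-m\sqrt n-Cm\log\Theta-C_1m^2\gamma\qquad\mbox{on }\mathcal A.
\]
Choose $\theta\leq c_1/(4C_1)$, so that $C_1m^2\gamma\leq\Theta/4$. The other two error terms are $o(\Theta)$, because $m\sqrt n/\Theta\leq\sqrt n/T$ and $m\log\Theta/\Theta\leq\log(mT)/T$. So $\log Y\geq mT/2$ on $\mathcal A$ when $n$ is large. By \eqref{eq_EY},
\[
\Prob[\mathcal A]\leq(100\pi n^2)^me^{-mT/2}\leq e^{-cn^2\gamma}.\qedhere
\]
\end{proof}

From now on $G$ is again the GEF.

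\begin{coro}\label{coro_upper}
Proposition \ref{prop_upper} holds with any of the variables \eqref{eq_X} in place of $\Ncm$. In particular, if $Q$ is a square of side $\ell\geq1$, then
\begin{equation}\label{eq_tail}
\Prob[Q\mbox{ contains at least $x$ critical points}]\leq e^{-cx^2},\qquad x\geq C\ell^2 .
\end{equation}
\end{coro}
\begin{proof}
By \eqref{eq_charge}, $X_\rho\leq\Ncm+\max\{\nu(H_\rho,\rho)-\rho^2,0\}$. Choose $\delta>0$ with $(1-\delta)(2+\eps)>2$. If $X_\rho\geq n$, then $\Ncm\geq(1-\delta)n$ or $\nu(H_\rho,\rho)\geq\rho^2+\delta n$. These events are covered by Proposition \ref{prop_upper} and \eqref{eq_many}. For \eqref{eq_tail}, take $\rho=\ell$ and use stationarity.
\end{proof}

\section{Lower bounds}\label{sec_lower}
\subsection{Prescribed profiles}
Most of our lower bounds come from forcing $G$ to resemble a given function. The next two lemmas are proved in the Appendix.

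\begin{lemma}\label{lem_ball}
Let $P$ be entire with $|P(z)|\leq e^{|z|^2/2}$ on $\C$, and let $1\leq\ell\leq R$. Then
\[
\Prob\Big[\sup_{B_R}e^{-|z|^2/2}|G-P|\leq3e^{-\ell^2}\Big]\geq e^{-C\ell^2R^2}.
\]
\end{lemma}

\begin{lemma}\label{lem_stripes}
Let $s>0$ be sufficiently small and $L=2\sqrt{\log(1/s)}$. There is an entire function $P_s$ with $|P_s(z)|\leq e^{|z|^2/2}$ and the following property. If $u$ is entire and $e^{-|z|^2/2}|u-P_s|\leq3s^8$ on $B_{\rho+4}$, then $e^{-|z|^2/2}|u|$ has at most $\#(\Gamma_s\cap B_{\rho+2})$ local maxima in $B_\rho$, where
\[
\Gamma_s=\big\{(\tfrac\pi2+2\pi k)/s+ijL\,:\,j,k\in\mathbb Z\big\}.
\]
\end{lemma}

\begin{prop}\label{prop_lower}
There is $s_0>0$ such that, for all large $\rho$ and $1/\rho\leq s\leq s_0$,
\begin{align}
\Prob[\Ncm\geq2\rho^2-C\rho]&\geq e^{-C\rho^2},\label{eq_l1}\\
\Prob[\Ncm\leq s\rho^2]&\geq e^{-C\rho^2\log(1/s)},\label{eq_l2}\\
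\Prob[\Ncm=0]&\geq e^{-C\rho^2\log\rho},\label{eq_l3}\\
\Prob[\Nc=0]&\geq e^{-C\rho^4}.\label{eq_l4}
\end{align}
\end{prop}
\begin{proof}
Consider the Weierstrass $\sigma$-function of a hexagonal lattice of covolume $\pi$. By rotational symmetry and Legendre's relation, the quasi-period of a lattice vector $\omega$ is $\bar\omega$. Hence the weighted modulus of this function is periodic. It is also invariant under rotation by $\pi/3$. Let $P_{\mathrm{hex}}$ be the multiple whose weighted modulus has maximum one.

At the center of each lattice triangle, $\log|P_{\mathrm{hex}}|-|z|^2/2$ has a rotational symmetry of order three. So its gradient vanishes there, and its Hessian is scalar, with trace $-2$. These centers are thus strict local maxima, and $B_\rho$ contains $2\rho^2+O(\rho)$ of them. A sufficiently small uniform perturbation of the weighted modulus has a local maximum near each center. Lemma \ref{lem_ball}, with $R=\rho$ and a large constant $\ell$, gives \eqref{eq_l1}.

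Next, we apply Lemma \ref{lem_ball} to $P_s$, with $\ell^2=8\log(1/s)$ and $R=\rho+4$. The set $\Gamma_s\cap B_{\rho+2}$ has at most $Cs\rho^2/L\leq s\rho^2$ points, and it is empty if $s=1/\rho$. This gives \eqref{eq_l2} and \eqref{eq_l3}.

Finally, take $P=e^{2\rho z-2\rho^2}$ and $\ell=R=4\rho$. On the event of Lemma \ref{lem_ball} we have $|G/P-1|\leq3e^{-8\rho^2}$ on $B_{2\rho}$. Then $|\psi-2\rho|\leq1$ on $B_\rho$, so that $F=(\bar z-\psi)G$ has no zeros there. This gives \eqref{eq_l4}.
\end{proof}

\subsection{Overcrowding}
\begin{prop}\label{prop_over}
For $\rho\geq2$ and all large $n\geq2\rho^2$, we have $\Prob[X_\rho\geq n]\geq\exp\big(-Cn^2\log(n/\rho^2)\big)$.
\end{prop}
\begin{proof}
Let $k=\lfloor\rho^2/4\rfloor$ and $N=\lceil2n\rceil\geq16k$. Writing $z=\sqrt k\,\zeta$, we have
\[
G(z)=\frac{z^k}{\sqrt{k!}}\sum_{j\geq0}\xi_j\beta_j\zeta^{j-k},\qquad\beta_j=k^{(j-k)/2}\sqrt{k!/j!}\leq1 .
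\]
The number $\beta=\beta_{k+N}=\prod_{i=1}^N\sqrt{k/(k+i)}$ satisfies $e^{-CN\log(N/k)}\leq\beta\leq3^{-N/2}$, and $\beta_{k+N+i}\leq4^{-i}\beta$. For a small absolute constant $\delta$, consider the event that
\[
1\leq|\xi_k|,|\xi_{k+N}|\leq2,\qquad|\xi_{k+N+i}|\leq\delta i\quad(i\geq1),\qquad|\xi_j|\leq\delta\beta/N\quad\mbox{for all other }j.
\]
Its probability is at least $e^{-CN^2\log(N/k)}$.

On this event, put $b=\beta\xi_{k+N}/\xi_k$ and $\zeta=e^{v+i\alpha}$. For $|v|\leq1/N$,
\[
\log S=\mathrm{const}-\tfrac k2\big(e^{2v}-2v-1\big)+|b|\big(e^{Nv}\cos(N\alpha+\arg b)+h\big),
\]
where $|h|\leq C(\delta+|b|)\leq1/4$. Consider the $N$ disjoint regions
\[
|v|\leq1/N,\qquad|N\alpha+\arg b-2\pi j|\leq\pi/2,\qquad 0\leq j<N,
\]
which lie in $B_\rho$. After subtracting the constant, $\log S$ is at least $3|b|/4$ at the center of each region. It is at most $|b|/4$ on the two sides where the cosine vanishes, and at most $3|b|-1/(2N^2)<0$ on the other two. So each region contains a local maximum, and $\Ncm\geq2n$. By \eqref{eq_charge}, $\Ncp\geq2n-1$. Hence $X_\rho\geq n$ in all three cases.
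\end{proof}

\section{Approximation by independent sums}\label{sec_indep}
We realize the GEF in terms of a complex white noise $\mathcal W$ on the plane:
\[
G(z)=\frac1{\sqrt\pi}\int_\C e^{z\bar w-|w|^2/2}\,\mathcal W(dw).
\]
A Bargmann--Fock shift of $G$ amounts to translating $\mathcal W$ and multiplying it by a deterministic unimodular function. For a square $Q$, let $3Q$ be the concentric square with three times the side, and let $\mathcal F_Q$ be the $\sigma$-algebra generated by the noise in $3Q$. We write $N(A)$ for the number of critical points in $A$, either of one fixed index or of both.

\subsection{One square}
\begin{lemma}\label{lem_local}
Let $\ell$ be a sufficiently large integer, $Q$ a square of side $\ell$, and $A\subset Q$ a convex set. Then
\[
\E\exp\Big(\ell^{1/8}\,\big|N(A)-\E[N(A)\,|\,\mathcal F_Q]\big|\Big)\leq2 .
\]
\end{lemma}
\begin{proof}
We may assume that $Q$ is centered at $0$. Resample the noise outside $3Q$, and mark the resulting objects with a tilde. Since $N(A)-\E[N(A)|\mathcal F_Q]=\E[N(A)-\widetilde N(A)\,|\,\mathcal W]$, it suffices to show that $D=|N(A)-\widetilde N(A)|$ satisfies $\E e^{\ell^{1/8}D}\leq2$.

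\step{1} Let $\eta=e^{-\ell^2/10}$, $Z_p=e^{-|z|^2/2}G^{(p)}$ and $g=e^{-|z|^2/2}F=\bar zZ_0-Z_1$. Let $\mathcal G$ be the event that, on the $1$-neighborhood of $Q$,
\[
\|Z_p\|_{C^2},\ \|\widetilde Z_p\|_{C^2}\leq e^\ell\quad(p=0,1,2),\qquad\|g-\widetilde g\|_{C^1}\leq\eta^3 .
\]
Within distance $3$ of $Q$, the variance of $Z_0-\widetilde Z_0$ is at most $2e^{-(\ell-3)^2}$. By the sub-mean value inequality, the supremum of $|Z_0-\widetilde Z_0|$ within distance $2$ of $Q$ has expectation at most $C\ell e^{-(\ell-3)^2/2}$. The Borell--TIS inequality, \eqref{eq_sup} and \eqref{eq_cauchy} now give $\Prob[\mathcal G^c]\leq e^{-\ell^3}$.

Let $\mu=\big||\partial g|-|\bar\partial g|\big|$ be the least singular value of the differential $Dg$. Call a zero $a\in A$ of $g$ \emph{fragile} if $\mu(a)\leq\eta$ or $\dist(a,\partial A)\leq\eta$. Let $M$ be the number of fragile zeros.

Suppose that $\mathcal G$ holds and that $a\in A$ is a zero which is not fragile. On the disk of radius $\eta^{3/2}$ around $a$, both $Dg$ and $D\widetilde g$ are within $\eta/2$ of $Dg(a)$. So $g$ is injective on that disk. Moreover, $z\mapsto z-Dg(a)^{-1}\widetilde g(z)$ is a contraction there, and it produces a zero of $\widetilde g$ within $2\eta^2$ of $a$, with the same index. Different $a$ give different zeros. By symmetry,
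\begin{equation}\label{eq_D}
D\leq M+\widetilde M\qquad\mbox{on }\mathcal G .
\end{equation}

\step{2} Divide $Q$ into unit cells, and let $U$ be the number of cells that contain a fragile zero. We show that
\begin{equation}\label{eq_U}
\Prob\big[\mathcal G\cap\{U>9(k-1)\}\big]\leq\eta^{k/2},\qquad1\leq k\leq\sqrt\ell .
\end{equation}
On this event there are $k$ fragile zeros at mutual distances at least $2$. Move each one to a nearest point of the grid $\eta\mathbb Z^2$. We obtain points $z_1,\ldots,z_k$ at mutual distances at least $1$. Each satisfies $|g(z_i)|\leq e^{2\ell}\eta$, and either $\mu(z_i)\leq e^{2\ell}\eta$ (first type) or $\dist(z_i,\partial A)\leq2\eta$ (second type).

For fixed points, Lemma \ref{lem_var} with $R=\ell$ bounds the joint density of the $3k$ variables $Z_p(z_i)$ by $(5\ell)^{18k^2}\leq e^{k\ell}$. These variables have modulus at most $e^\ell$. Given $Z_0$, the condition on $g$ confines $Z_1$ to a disk of radius $e^{2\ell}\eta$. Both $\bar\partial g$ and $\partial g+Z_2$ are linear in $(Z_0,Z_1)$. So the condition on $\mu$ confines $Z_2$ to a set of area at most $e^{C\ell}\eta$.

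A point of the first type therefore contributes a volume of at most $e^{C\ell}\eta^3$, and has at most $C\ell^2\eta^{-2}$ possible positions. A point of the second type contributes at most $e^{C\ell}\eta^2$, and has at most $C\ell\eta^{-1}$ positions, because $A$ is convex. The union bound gives $(e^{C\ell}\eta)^k$, which proves \eqref{eq_U}.

\step{3} If $M>\ell^{7/4}$ and $U\leq9\sqrt\ell$, then some cell contains at least $\ell^{5/4}/9$ critical points. We combine \eqref{eq_tail} and \eqref{eq_D} with \eqref{eq_U} for $k=1$ and $k=\lfloor\sqrt\ell\rfloor$, and get
\[
\Prob[D>0]\leq e^{-c\ell^2},\qquad\Prob[D>2\ell^{7/4}]\leq e^{-c\ell^{5/2}},\qquad\Prob[D\geq x]\leq2e^{-cx^2}\quad(x\geq C\ell^2).
\]
Consequently,
\[
\E e^{\ell^{1/8}D}\leq1+e^{2\ell^{15/8}-c\ell^2}+e^{C\ell^{17/8}-c\ell^{5/2}}+\sum_{x\geq C\ell^2}2e^{\ell^{1/8}x-cx^2},
\]
which tends to $1$ as $\ell\to\infty$.
\end{proof}

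\subsection{Summation over scales}
\begin{prop}\label{prop_iid}
For each $\delta\in(0,1)$ there are $\kappa>0$ and a centered random variable $\xi$, with all exponential moments finite, such that the following holds. For all large $\rho$ there is a sum $\Sigma_\rho$ of $k_\rho\sim\kappa\rho^2$ independent copies of $\xi$ with
\begin{equation}\label{eq_iid}
\log\E\exp\big(s\,(X_\rho-\rho^2/3-\Sigma_\rho)\big)\leq\delta s^2\rho^2,\qquad|s|\leq1/\delta .
\end{equation}
\end{prop}
\begin{proof}
It is enough to treat $N(B_\rho)-\E N(B_\rho)$. Let $\mathcal D_j$ be the family of half-open dyadic squares of side $2^j\geq1$ that meet $B_\rho$. Then $\#\mathcal D_j\leq C\rho^2$.

We use the following observation twice. Let $Y_Q$, $Q\in\mathcal Q\subset\mathcal D_j$, be centered, $\mathcal F_Q$-measurable, and such that $\E e^{a|Y_Q|}\leq b$. Then
\begin{equation}\label{eq_color}
\log\E\exp\Big(s\sum_{Q\in\mathcal Q}Y_Q\Big)\leq9b\,(s/a)^2\,\#\mathcal Q,\qquad|s|\leq a/9 .
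\end{equation}
Indeed, $\E e^{tY_Q}\leq1+b(t/a)^2$ for $|t|\leq a$. We split $\mathcal Q$ into nine classes, in each of which the squares $3Q$ are disjoint, and apply H\"older's inequality.

\step{1} Put $N_Q=\E[N(Q\cap B_\rho)\,|\,\mathcal F_Q]$ and $N_j=\sum_{Q\in\mathcal D_j}N_Q$. By Lemma \ref{lem_local}, $N_j\to N(B_\rho)$ in probability as $j\to\infty$. We write
\[
N_{j+1}-N_j=\sum_{Q\in\mathcal D_{j+1}}Y_Q,\qquad Y_Q=N_Q-\sum_{Q'}N_{Q'},
\]
where $Q'$ runs over the four children of $Q$. Each $Y_Q$ is centered and $\mathcal F_Q$-measurable. It is a signed sum of five differences of the kind bounded in Lemma \ref{lem_local}. So, for large $j$, \eqref{eq_color} applies with $a=2^{j/8}/5$ and $b=2$.

We sum over $j\geq J$, using H\"older's inequality with exponents $p_j=2^{(j-J)/16}/(1-2^{-1/16})$ and Fatou's lemma. For $|s|\leq c2^{J/8}$, this gives
\begin{equation}\label{eq_NJ}
\log\E e^{s(N(B_\rho)-N_J)}\leq C\sum_{j\geq J}p_j2^{-j/4}s^2\rho^2\leq C2^{-J/4}s^2\rho^2 .
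\end{equation}

\step{2} Group the dyadic squares of side $2^J$ into blocks of $q\times q$. From each block contained in $B_\rho$, retain the $(q-2)^2$ inner squares. Let $\Sigma_\rho$ be the sum of $N_Q-\E N_Q$ over the retained squares. The contributions of different blocks are independent and identically distributed.

By \eqref{eq_tail}, $\E e^{a|N_Q-\E N_Q|}\leq b(a,J)<\infty$ for every $a>0$, uniformly in $\rho$ and $Q\in\mathcal D_J$. For large $\rho$, at most $C\rho^2/q$ squares of $\mathcal D_J$ are not retained. By \eqref{eq_color} with $a=18/\delta$,
\[
\log\E e^{s(N_J-\E N_J-\Sigma_\rho)}\leq C_{J,\delta}\,s^2\rho^2/q,\qquad|s|\leq2/\delta .
\]
We combine this with \eqref{eq_NJ} by the Cauchy--Schwarz inequality. Choosing first $J$ and then $q$ large gives \eqref{eq_iid}.
\end{proof}

\section{Proofs of the theorems}\label{sec_proof}
\begin{proof}[Proof of Theorem \ref{th_main}]
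Part (iii) is the combination of Corollary \ref{coro_upper} and Proposition \ref{prop_over}. For the other parts, let $\mathcal R_\rho=X_\rho-\rho^2/3-\Sigma_\rho$. By \eqref{eq_iid}, for large $\rho$,
\begin{equation}\label{eq_R}
\E\mathcal R_\rho^2\leq2\delta\rho^2,\qquad\Prob[|\mathcal R_\rho|\geq t]\leq2\exp\Big(-\frac{t^2}{4\delta\rho^2}\Big)\quad(0\leq t\leq2\rho^2).
\end{equation}

\step{1} We prove (i). Let $\sigma_\delta^2=\kappa\var\xi$. All limit points of $\rho^{-1}\sqrt{\var X_\rho}$ lie within $\sqrt{2\delta}$ of $\sigma_\delta$. Hence this quantity has a limit $\sigma$, and $\sigma_\delta\to\sigma$ as $\delta\to0$. By \cite[Theorems 1.1 and 1.5]{fhkr}, $\var[\Ncp-\Ncm]\lesssim\rho$ and $\var\Ncm\gtrsim\rho^2$. So $\sigma$ is positive and is the same in all three cases.

The moderate deviation principle for independent sums \cite[Theorem 3.7.1]{dz} gives $-\log\Prob[\pm\Sigma_\rho\geq t]\sim t^2/(2\sigma_\delta^2\rho^2)$ in the stated range of $t$. For $0<\eps<1$, the probability in (i) lies between
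\[
\Prob[\pm\Sigma_\rho\geq(1+\eps)t]-\Prob[|\mathcal R_\rho|\geq\eps t]\quad\mbox{and}\quad\Prob[\pm\Sigma_\rho\geq(1-\eps)t]+\Prob[|\mathcal R_\rho|\geq\eps t].
\]
We use \eqref{eq_R} and let $\rho\to\infty$, then $\delta\to0$, and then $\eps\to0$.

\step{2} We establish the large deviation principle. By Cram\'er's theorem, $1/3+\Sigma_\rho/\rho^2$ satisfies it with speed $\rho^2$ and a convex rate function $I_\delta$. By \eqref{eq_R}, along any sequence $\delta_k\to0$ these variables are exponentially good approximations of $X_\rho/\rho^2$. Choose the sequence so that $\phi(U)=\lim_k\inf_UI_{\delta_k}$ exists in $[0,\infty]$ for all open intervals $U$ with rational endpoints. By \cite[Theorem 4.2.16]{dz}, $X_\rho/\rho^2$ satisfies the weak large deviation principle with the lower semicontinuous rate function
\[
I(x)=\sup_{U\ni x}\phi(U).
\]
Since $\phi\big(\frac12(U+U')\big)\leq\frac12\big(\phi(U)+\phi(U')\big)$, the function $I$ is convex.

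The family is exponentially tight, by (iii) and the bound $X_\rho\geq-\rho^2$. So the full principle holds. By \eqref{eq_charge} and Lemma \ref{lem_zeros},
\[
\Prob\big[|\Ncp-\Ncm-\rho^2|\geq\eps\rho^2\big]\leq e^{-c_\eps\rho^4}.
\]
The three choices of $X_\rho/\rho^2$ are therefore exponentially equivalent, and they share the same rate function.

\step{3} We locate the domain of $I$, taking $X_\rho=\Ncm$. Clearly $I=\infty$ on $(-\infty,0)$, and (iii) gives $I=\infty$ on $(2,\infty)$. By \eqref{eq_R} and Cram\'er's bound for $\Sigma_\rho$, we have $\Prob[|X_\rho-\rho^2/3|\geq\eps\rho^2]\leq e^{-c_\eps\rho^2}$. Hence $I$ vanishes at $1/3$ and nowhere else.

By \eqref{eq_l1}, $\inf_{[2-\eps,2]}I\leq C$ for all $\eps>0$, and lower semicontinuity gives $I(2)\leq C$. By \eqref{eq_l2}, $\inf_{[0,s]}I<\infty$ for all small $s>0$. By convexity, $I$ is finite on $(0,2]$, continuous on $(0,2)$, and monotone on each side of $1/3$. The two asymptotics in (ii) follow.
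\end{proof}

\begin{proof}[Proof of Theorem \ref{th_hole}]
By \eqref{eq_charge}, $\Nc\geq\Ncp\geq\nu(H_\rho,\rho)-1$. So \eqref{eq_under} follows from \eqref{eq_few} and \eqref{eq_l4}. The bounds in \eqref{eq_hole} follow from $I(0)>0$ and \eqref{eq_l3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_signal}]
Up to a reflection of the plane, $|V(u+\mathcal N)|$ is distributed as $e^{-|z|^2/2}|G+G_1|$, where $G_1$ is the Bargmann transform of $u$ \cite{bfc}. Tempered distributions correspond exactly to the entire functions $G_1$ whose weighted modulus has polynomial growth. The first claim is thus Proposition \ref{prop_upper}.

For the second, take $G_1=\lambda P_{\mathrm{hex}}$. By the stationarity of $S$, the probability of finding a local maximum in a fixed small disk around the center of a lattice triangle tends to one as $\lambda\to\infty$, uniformly over the triangles.
\end{proof}

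\section{Appendix}\label{sec_app}
\subsection{Small balls}
\begin{proof}[Proof of Lemma \ref{lem_ball}]
We have $\sum_j\ell^j/\sqrt{j!}\leq\sqrt2\,e^{\ell^2}$. Also, $\sum_{j>C_0\ell^2}j\,\ell^j/\sqrt{j!}\leq\frac12e^{-\ell^2}$ for a large absolute $C_0$. If $|\xi_j|\leq\frac13e^{-2\ell^2}$ for $j\leq C_0\ell^2$, and $|\xi_j|\leq j$ for the other $j$, then $S\leq e^{-\ell^2}$ on $B_\ell$. This has probability at least $e^{-C\ell^4}$.

Cover $B_R$ by $CR^2/\ell^2$ disks of radius $\ell$. The Gaussian correlation inequality \cite{royen,lm} states that closed symmetric convex events are positively correlated. With stationarity, it gives
\[
\Prob\big[\sup\nolimits_{B_R}S\leq e^{-\ell^2}\big]\geq e^{-C\ell^2R^2}.
\]
Now truncate the reproducing formula for $P$:
\[
P_R(z)=\frac1\pi\int_{B_{4R}}P(w)e^{z\bar w-|w|^2}dA(w).
\]
This is the orthogonal projection of $P\cdot\mathrm 1_{B_{4R}}$ onto the Fock space, so $\|P_R\|^2\leq16R^2$. On $B_R$,
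\[
e^{-|z|^2/2}|P-P_R|\leq\frac1\pi\int_{|w|>3R}e^{-|w|^2/2}dA(w)\leq2e^{-\ell^2}.
\]
By the Cameron--Martin formula, translating a symmetric event by $P_R$ multiplies its probability by at least $e^{-\|P_R\|^2}$. The lemma follows.
\end{proof}

\subsection{A profile with few local maxima}
\begin{proof}[Proof of Lemma \ref{lem_stripes}]
The profile consists of horizontal ridges at distance $L$ from each other, with slowly varying height. Write $z=x+iy$, note that $e^{-L^2}=s^4$, and set
\[
a(z)=2+\sin(sz),\qquad\Phi_0(z)=\sum_{j\in\mathbb Z}e^{-j^2L^2-2ijLz}\,a(z-ijL),\qquad P_s=c_0e^{z^2/2}\Phi_0 .
\]
The weighted modulus of $P_s$ is
\[
c_0e^{-y^2}|\Phi_0|\leq3c_0\sum_je^{-(y-jL)^2+|y-jL|},
\]
which is at most $1$ for a suitable absolute $c_0$.

Write $u=c_0e^{z^2/2}\Phi$ and $q=\Phi'/\Phi$, so that $u'/u=z+q$. By Section \ref{sec_amp}, a local maximum $z\in B_\rho$ satisfies
\begin{equation}\label{eq_max}
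q(z)=-2iy,\qquad|1+q'(z)|\leq1 .
\end{equation}
The maps $\Phi\mapsto e^{-L^2-2iLz}\Phi(z-iL)$ and $\Phi\mapsto\overline{\Phi(\bar z)}$ fix $\Phi_0$, and they act on $e^{-y^2}|\Phi|$ by a translation and a reflection. So we may assume that $0\leq y\leq L/2$. All estimates below are taken within distance $3$ of the maximum.

\step{1} We show that the maximum is close to the real axis. Write
\[
\Phi=a\,D,\qquad D=1+w+h,\qquad w(z)=e^{-L^2-2iLz}\,\frac{a(z-iL)}{a(z)} .
\]
For $-1/L\leq y\leq L/2+1/L$, the terms of $\Phi_0$ with $j\neq0,1$ and the perturbation $\Phi-\Phi_0$ contribute $h=O(s^4)$. By Cauchy's estimate, $h'$ and $h''$ are $O(L^2s^4)$ for $0\leq y\leq L/2$. In that strip $|w|\leq2$, and $\kappa=w'/w$ satisfies $\kappa=-2iL+O(s)$ and $\kappa'=O(s)$. We have
\[
D^2\big(q'-(a'/a)'\big)=DD''-(D')^2=w\,\big(\kappa^2+\kappa'(1+w)\big)+O(L^4s^4).
\]
At the maximum, the left side is bounded, by \eqref{eq_max}. Hence $w=O(L^{-2})$. Then $q=a'/a+(\kappa w+h')/D=O(1/L)$, and \eqref{eq_max} gives $y\leq C_0/L$ with $C_0$ absolute.

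\step{2} For $0\leq y\leq C_0/L$ we have $w=O(s^4)$. Using also the reflection, we obtain
\[
q=a'/a+O(s^3),\qquad q'=(a'/a)'+O(s^3),\qquad|y|\leq C_0/L .
\]
Since $a$ is real on $\mathbb R$, it follows that $\mathrm{Re}\,q=s\cos(sx)/(2+\sin(sx))+O(s^3)$. This vanishes at the maximum. So $|x-x_0|\leq1$ for some $x_0$ with $\sin(sx_0)=\pm1$. On the rectangle $|x-x_0|\leq1$, $|y|\leq C_0/L$,
\[
q'=-s^2\,\frac{1+2\sin(sx_0)}{(2+\sin(sx_0))^2}+O(s^3).
\]
If $\sin(sx_0)=-1$, then $|1+q'|>1$, which \eqref{eq_max} excludes. If $\sin(sx_0)=1$, then $|1+q'|<1$ on the whole rectangle, so that $\overline{u'/u}$ has at most one fixed point there. Thus each local maximum lies in such a rectangle around a point of $\Gamma_s\cap B_{\rho+2}$, and each rectangle contains at most one.
\end{proof}

\end{document}
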